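\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{prob*}{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator*{\Av}{Av}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The space $\ell_\infty/C[0,1]$ is not a $C(K)$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B03, 46B25, 46B42, 46E15, 46M18}

\begin{document}

\begin{abstract}
We prove the following. 1) The quotient $\ell_\infty/C[0,1]$ is not isomorphic to a $C(K)$-space. It is not even isomorphic to a complemented subspace of an $L_1$-predual, of a Banach lattice or of a $C^*$-algebra. 2) If $S$ is an infinite compact metric space, then $\ell_\infty/C(S)$ is isomorphic to a $C(K)$-space only when $C(S)$ is isomorphic to $c_0$. 3) There is a quotient of $C(\omega^\omega)$ by a subalgebra isometric to $C(\omega^\omega)$ that is not complemented in any space of those three classes. 4) There is a twisted sum of $C(\omega^\omega)$ and $\ell_2$ that is not a pullback of any twisted sum of $C(\omega^\omega)$ and an $L_1$-predual.
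\end{abstract}

\maketitle

\section{Introduction}

Notation, and the results we borrow from the literature, are collected in Section \ref{sec:prelim}. This paper gives a negative solution to the following problem: \emph{Is $\ell_\infty/C[0,1]$ isomorphic to a $C(K)$-space?} By the Lindenstrauss--Rosenthal theorem \cite{lr}, the isomorphism type of this quotient does not depend on the embedding, so that it is also the space $L_\infty[0,1]/C[0,1]$. It governs the twisted sums with $C[0,1]$ in the same way as $\ell_\infty/c_0=C(\beta\N\setminus\N)$ governs the twisted sums with $c_0$. The space was singled out by Castillo, Moreno and Su\'arez \cite[Question 2]{cms}, who asked whether it at least shares with $C(K)$-spaces and $L_1$-preduals the property that operators into it extend from subspaces of $c_0$. We do not decide that extension question. We show that the space belongs to neither class, even up to isomorphism and complementation, and that Banach lattices and $C^*$-algebras can be excluded as well.

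Several ways of showing that an $\mathcal L_\infty$-space is not a $C(K)$-space are known. The Bourgain--Delbaen spaces \cite{bd}, and the twisted sums of $C[0,1]$ and $c_0$ with strictly singular quotient map of \cite{ccky}, fail Pe\l czy\'nski's property (V). Gasparis' space \cite{gas} is recognized by the absence of copies of $C(\omega^\omega)$. These tests say nothing about $\ell_\infty/C[0,1]$, which has property (V) and contains $\ell_\infty$. The examples of Benyamini and Lindenstrauss \cite{bl} and of Benyamini \cite{ben} are $L_1$-preduals, and the space of Plebanek and Salguero-Alarc\'on \cite{ps}, which is not isomorphic to a Banach lattice \cite{hmst}, is complemented in a $C(K)$-space. So a different obstruction is needed.

Ours comes from the possibility of multiplying. We work with $[0,\omega^N]$, whose extension constants were computed by Amir \cite{amir} and Baker \cite{baker}, and we represent it as a tree, as in \cite{ccky}. We construct discontinuous functions attached to $m$ generations of nested intervals of levels of the tree. Suitably normalized, the $m$ functions that are discontinuous at a given point add up to a vector of norm $\sqrt m$ in the quotient. In an algebra, that sum can be replaced by a bounded Riesz product $\prod(1+iy_j)$, a device that goes back to Salem and Zygmund \cite{sz}. The terms of higher degree in the product disappear when one averages over the levels, and a random branch of the tree shows that such a replacement is impossible in the quotient. In an $L_1$-predual one can multiply only inside finite-dimensional subspaces, and a martingale is used to compare the different products.

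\section{Preliminaries}\label{sec:prelim}

Banach spaces are real, and $C^*$-algebras are regarded as real Banach spaces. We write $C(\alpha)$ for $C([0,\alpha])$ when $\alpha$ is an ordinal, $S^{(\alpha)}$ for the derived sets of a compact space $S$, and $\Av$ for the arithmetic mean over a finite set.

\subsection{Exact sequences}\label{sec:exact}
Our reference is \cite{hmbst}. Let $Y$ be a closed subspace of an injective Banach space $G$. An operator $T:X\To G/Y$ produces a pullback diagram
$$\xymatrix{
0\ar[r]&Y\ar[r]\ar@{=}[d]& G\ar[r]& G/Y\ar[r] & 0\\
0\ar[r]&Y\ar[r]& \mathrm{PB}\ar[u]\ar[r]& X\ar[r]\ar[u]_T& 0}$$
Every exact sequence $0\to Y\to E\to X\to 0$ is equivalent to the lower row for some $T$. Two operators produce equivalent sequences if and only if their difference lifts to an operator $X\To G$.

\subsection{Three classes of spaces}
A \emph{Lindenstrauss space}, or $L_1$-predual, is a Banach space whose dual is isometric to some $L_1(\mu)$. All AM-spaces, and in particular all $C(K)$-spaces, are of this kind. For a nonzero Banach space $Z$ put
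$$\lambda(Z)=\inf\big\{\|U\|\|P\| \;:\; U:Z\To X,\ P:X\To Z,\ PU=\id_Z\big\},$$
where $X$ runs over all Lindenstrauss spaces, Banach lattices and $C^*$-algebras. Thus $\lambda(Z)=\infty$ means that $Z$ is not isomorphic to a complemented subspace of any such $X$. If the identity of $Z$ factors as $PU$ through $Z'$, then $\lambda(Z)\le\|U\|\|P\|\lambda(Z')$. Moreover $\lambda(Z\oplus_\infty\ell_\infty)\le\lambda(Z)$, because each of the three classes is stable under $\oplus_\infty$ and has a member in which $\ell_\infty$ is $1$-complemented.

We use the following classical results.
\begin{itemize}
\item[(A)] If $X$ is a Lindenstrauss space and $\theta>1$, every finite-dimensional subspace of $X$ is contained in a subspace $\theta$-isomorphic to some $\ell_\infty^d$; see \cite{lacey,ll}.
\item[(B)] (Krivine; see \cite[Theorem 1.f.14]{lt}.) If $V$ is an operator between Banach lattices, then $\|(\sum|Vx_p|^2)^{1/2}\|\le K_G\|V\|\,\|(\sum|x_p|^2)^{1/2}\|$ for every finite family $(x_p)$. Here $K_G<2$ is Grothendieck's constant.
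\item[(C)] (Pe\l czy\'nski \cite{pel}.) A separable Banach space that contains a copy of $C(S)$, with $S$ compact metric, contains a complemented copy of $C(S)$.
\item[(D)] (Lindenstrauss--Rosenthal \cite{lr}.) Every isomorphism between two separable subspaces of $\ell_\infty$ extends to an automorphism of $\ell_\infty$.
\item[(E)] (Mazurkiewicz--Sierpi\'nski \cite{ms}.) Every nonempty countable compact space $S$ is homeomorphic to an ordinal interval. If $\alpha\geq 1$ and $S^{(\alpha)}$ is a single point, the interval can be taken to be $[0,\omega^\alpha]$.
\end{itemize}

\subsection{Trees}\label{sec:trees}
Let $\Gamma$ be a countably infinite set and let $K=\bigcup_{k=0}^N\Gamma^k$. A node $t=(t_0,\dots,t_{k-1})$ has length $|t|=k$, and $t|l$ is its initial segment of length $l$. We write $s\preceq t$ when $s$ is an initial segment of $t$. The nodes of length $N$ are the \emph{leaves}.

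Give $K$ the topology generated by the cones $[s]=\{t:s\preceq t\}$ and their complements. A basic neighbourhood of $t$ is obtained by removing from $[t]$ finitely many cones $[t^\frown\gamma]$, $\gamma\in\Gamma$. So $K$ is the one-point compactification of countably many copies of the tree of height $N-1$, and it is homeomorphic to $[0,\omega^N]$. Approximating by a continuous function, we see that if $u\in\ell_\infty(K)$, $t\in K$ and $\eta>0$, then
\begin{equation}\label{osc}
|u(s)-u(t)|\le 2\dist(u,C(K))+\eta\qquad\text{for all $s$ in a neighbourhood of $t$.}
\end{equation}

\section{The quotient $\ell_\infty/C[0,1]$}

\subsection{The solution of the problem}
Only the presence of $C(\omega^\omega)$ in $C[0,1]$ matters.

\begin{theorem}\label{main}
Let $Y$ be a closed subspace of an injective Banach space $G$. Suppose that $Y$ contains a complemented copy of $C(\omega^\omega)$, or that $Y$ is separable and contains a copy of $C(\omega^\omega)$. Then $G/Y$ is not isomorphic to a complemented subspace of a Lindenstrauss space, of a Banach lattice or of a $C^*$-algebra.

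In particular, neither $\ell_\infty/C[0,1]$ nor $C[0,1]^{**}/C[0,1]$ is isomorphic to a complemented subspace of a $C(K)$-space.
\end{theorem}

We shall deduce the theorem from an estimate for trees of finite height. Fix an integer $m\ge2$ and put
$$n=m^5,\qquad N=n^{2m}.$$
For $1\le j\le m$, cut $\{0,\dots,N-1\}$ into consecutive intervals of cardinality $n^{2(m-j)}$. These are the \emph{intervals of generation $j$}, and the letters $I,J,H$ always denote intervals of one of these $m$ generations. An interval of generation $j<m$ is the union of $n^2$ intervals of generation $j+1$, its \emph{children}. We write $I^-=\min I$ and $I^+=\max I$. Each $k\in\{0,\dots,N-1\}$ lies in exactly $m$ intervals
$$I_1(k)\supsetneq I_2(k)\supsetneq\dots\supsetneq I_m(k),$$
and hence $\sum_I|I|/N=m$.

Let $K=K_m$ be the tree of height $N$ over $\Gamma=\N\times\{-1,1\}^m$. If $I$ has generation $j$ and $|t|>I^+$, let $\e_I(t)$ be the $j$-th sign in the entry $t_{I^+}$. Notice that, for a leaf $\tau$, the $m$ signs $(\e_I(\tau))_{I\ni k}$ are read at $m$ different places, none of them in $\tau|k$.

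Let $\Lambda=\Lambda_m$ be the set of pairs $p=(I,s)$, where $s$ is a node of length $I^-$. For such a pair define $g_p\in\ell_\infty(K)$ by
$$g_{I,s}(t)=\begin{cases}\e_I(t)&\text{if $s\preceq t$ and $|t|>I^+$,}\\ 0&\text{otherwise.}\end{cases}$$

\begin{proposition}\label{finite}
If $B$ is a closed subalgebra of $\ell_\infty(K_m)$ containing $C(K_m)$ and all the functions $g_p$, then
$$\lambda\big(B/C(K_m)\big)\ge\frac{\sqrt m}{40}.$$
\end{proposition}

Until the proposition is proved, we fix $B$, write $Q=B/C(K)$, let $q:B\To Q$ be the quotient map and put
$$x_p=m^{-1/2}\,qg_p\qquad(p\in\Lambda).$$

\subsection{An obstruction in the quotient}
Say that $p=(I,s)$ is \emph{active} at the node $t$ if $s\preceq t$ and $|t|\in I$. At most $m$ pairs are active at $t$, and their functions vanish at $t$. If $p$ is not active at $t$, then $g_p$ is constant near $t$. Indeed, either $t\notin[s]$, and $g_p$ vanishes off the clopen set $[s]$; or $t\in[s]$ and $|t|>I^+$, and $g_p$ is constant on $[t]$.

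\begin{lemma}\label{vectors}
The vectors $x_p$ are linearly independent. For every finite $F\subset\Lambda$ there are $h_p\in C(K)$ such that $\sum_{p\in F}|g_p-h_p|^2\le m$ on $K$. Moreover
\begin{equation}\label{upper}
\|x_p\|\le m^{-1/2}\qquad\text{and}\qquad\Big\|\sum c_px_p\Big\|\le\Big(\sum c_p^2\Big)^{1/2}
\end{equation}
for all finitely supported families of scalars $(c_p)$.
\end{lemma}

\begin{proof}
Let $u=\sum c_pg_p$ be a finite sum with $c_{I,s}\ne0$. The pair $(I,s)$ is active at $s$. Every neighbourhood of $s$ contains leaves $\tau\succeq s$ for which the signs $(\e_J(\tau))_{J\ni|s|}$ take any prescribed values. Hence there are leaves $\tau$ arbitrarily close to $s$ with
$$u(\tau)-u(s)=\sum_{p\text{ active at }s}|c_p|\ge|c_{I,s}|.$$
So $u$ is not continuous, which proves the independence.

Given $F$, choose for each $t$ a clopen neighbourhood $V_t$ on which $g_p$ is constant for all $p\in F$ not active at $t$. By compactness, $K$ has a finite clopen partition each of whose pieces lies in some $V_t$. Fix one such $t$ for each piece and set $h_p=g_p(t)$ on that piece. At each point at most $m$ of the differences $g_p-h_p$ are nonzero, and they have modulus at most $1$. The second inequality in \eqref{upper} now follows from the Cauchy--Schwarz inequality, and the first one from $|g_p|\le1$.
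\end{proof}

In the next three lemmas, $P:X\To Q$ is an operator and $(z_p)_{p\in\Lambda}$ is a family in $X$ with $Pz_p=x_p$. For an interval $I$ and a leaf $\tau$ we write
$$z_I(\tau)=\e_I(\tau)\,z_{I,\tau|I^-}.$$

\begin{lemma}\label{criterion}
Suppose that for every interval $I$ and every $k\in I$ we are given a function $\Phi_{k,I}:\Gamma^N\To X$ such that:
\begin{enumerate}
\item[(i)] $\e_I(\tau)\Phi_{k,I}(\tau)$ depends only on $\tau|k$ and on the signs $\e_J(\tau)$ with $k\in J\subsetneq I$;
\item[(ii)] $\big\|\sum_{I\ni k}\Phi_{k,I}(\tau)\big\|\le a$ for all $k$ and $\tau$;
\item[(iii)] $\big\|z_I(\tau)-\Av_{k\in I}\Phi_{k,I}(\tau)\big\|\le\delta$ for all $I$ and $\tau$.
\end{enumerate}
Then $\sqrt m\le2\|P\|(a+m\delta)$.
\end{lemma}

\begin{proof}
Call $F:\Gamma^N\To X$ \emph{$k$-balanced} if
$$F(\tau)=f\big(\tau|k,(\e_I(\tau))_{I\ni k}\big)$$
for some $f:\Gamma^k\times\{-1,1\}^m\To X$ satisfying $\sum_\e f(t,\e)=0$ for every $t$. The $k$-balanced functions form a vector space. Since all choices of signs occur, every value of $f$ is a value of $F$.

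By (i), $\Phi_{k,I}$ is $k$-balanced, being odd in the variable $\e_I$. It is also $I^+$-balanced. Indeed, $\tau|I^+$ determines $\tau|k$ and every $\e_J(\tau)$ with $J^+<I^+$, while an interval $J\subsetneq I$ with $J^+=I^+$ contains $I^+$ and provides a variable different from $\e_I$. The function $z_I$ is $I^+$-balanced too. Therefore
$$F_k=\frac1N\sum_{I\ni k}\Phi_{k,I}+\sum_{I:\,I^+=k}\frac{|I|}{N}\Big(z_I-\Av_{l\in I}\Phi_{l,I}\Big)$$
is $k$-balanced for $0\le k<N$. Let $f_k$ be its associated function. We have
\begin{equation}\label{decomp}
\sum_kF_k=\sum_I\frac{|I|}{N}z_I\qquad\text{and}\qquad\sum_k\|F_k\|_\infty\le a+m\delta.
\end{equation}

By Lemma \ref{vectors} there is a linear map $L:Q\To B$, not necessarily bounded, such that $qL=\id_Q$ and $Lx_p=m^{-1/2}g_p$. For $x\in X$ and $t\in K$ put $\langle x,t\rangle=(LPx)(t)$. This is linear in $x$, and $\dist(LPx,C(K))\le\|P\|\|x\|$. For every leaf $\tau$,
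$$\langle z_I(\tau),\tau\rangle=m^{-1/2}\,\e_I(\tau)\,g_{I,\tau|I^-}(\tau)=m^{-1/2},$$
and so \eqref{decomp} gives
\begin{equation}\label{total}
\sum_k\langle F_k(\tau),\tau\rangle=\sqrt m.
\end{equation}

Fix $\eta>0$. Given a node $t$ of length $k<N$, apply \eqref{osc} to the $2^m$ functions $LPf_k(t,\e)$. We obtain $\nu(t)\in\N$ such that
\begin{equation}\label{near}
|\langle f_k(t,\e),\tau\rangle-\langle f_k(t,\e),t\rangle|\le2\|P\|\|F_k\|_\infty+\eta
\end{equation}
for all $\e$ and all leaves $\tau\succeq t$ whose entry $\tau_k$ has first component $\nu(t)$.

Let $\sigma_0,\dots,\sigma_{N-1}$ be independent and uniformly distributed on $\{-1,1\}^m$. Define a random leaf recursively by $\tau_k=(\nu(\tau|k),\sigma_k)$. The vector $(\e_I(\tau))_{I\ni k}$ is uniformly distributed and independent of $\tau|k$. As $F_k$ is $k$-balanced, $\E\langle F_k(\tau),\tau|k\rangle=0$. Hence \eqref{near} yields
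$$|\E\langle F_k(\tau),\tau\rangle|\le2\|P\|\|F_k\|_\infty+\eta.$$
Summing over $k$ and using \eqref{decomp} and \eqref{total}, we get $\sqrt m\le2\|P\|(a+m\delta)+N\eta$. Finally, $\eta$ was arbitrary.
\end{proof}

\subsection{Riesz products}
The functions $\Phi_{k,I}$ will come from two ways of telescoping a product. In any unital complex algebra, with factors written in increasing order of their indices,
\begin{align}
\prod_{l=1}^m(1+iy_l)&=1+i\sum_{j=1}^my_j\prod_{l>j}(1+iy_l),\label{first}\\
y_j\prod_{l>j}(1+iy_l)&=y_j+i\sum_{l>j}\Big(y_j\prod_{j<d<l}(1+iy_d)\Big)y_l.\label{last}
\end{align}
The first identity will give condition (ii) and the second one condition (iii). We begin with the easier case, which already suffices for $C(K)$-spaces.

\begin{lemma}\label{cstar}
Let $X$ be the self-adjoint part of a $C^*$-algebra. If $\|z_p\|\le m^{-1/2}$ and $\|\sum c_pz_p\|\le(\sum c_p^2)^{1/2}$ for all finitely supported $(c_p)$, then $\sqrt m\le7\|P\|$.
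\end{lemma}

\begin{proof}
Given $\tau$ and $k$, put $y_l=z_{I_l(k)}(\tau)$ and define
$$\Phi_{k,I_j(k)}(\tau)=\re\Big(y_j\prod_{l>j}(1+iy_l)\Big).$$
Here $\re b=(b+b^*)/2$. The product is computed in the unitization, and the result belongs to $X$. Condition (i) of Lemma \ref{criterion} is clear. Since $y_l$ is self-adjoint, $\|1+iy_l\|\le(1+1/m)^{1/2}$, so every product of at most $m$ such factors has norm at most $\sqrt e$. By \eqref{first}, $\sum_{I\ni k}\Phi_{k,I}(\tau)=\im\prod_l(1+iy_l)$. Thus (ii) holds with $a=\sqrt e$.

Now fix $\tau$, an interval $I$ of generation $j$, and $l>j$. Let $H\subset I$ have generation $l-1$. When $k$ runs over $H$, the elements $y_j,\dots,y_{l-1}$ do not change, while the average of $y_l$ is
$$\frac1{n^2}\sum_{J\text{ child of }H}z_J(\tau),$$
which has norm at most $1/n$. So the average over $k\in I$ of the $l$-th summand in \eqref{last} has norm at most $\sqrt e/n$. Thus (iii) holds with $\delta=m\sqrt e/n\le\sqrt e/m$, and Lemma \ref{criterion} gives $\sqrt m\le4\sqrt e\,\|P\|$.
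\end{proof}

In a Lindenstrauss space we multiply inside almost isometric copies of spaces $\ell_\infty^d$, which have to grow with $k$. The Markov chain in the next proof is a probabilistic reading of the representing matrices of Lazar and Lindenstrauss \cite{ll}.

\begin{lemma}\label{lind}
Let $X$ be a Lindenstrauss space. If $\|\sum c_pz_p\|\le(\sum c_p^2)^{1/2}$ for all finitely supported $(c_p)$, then $\sqrt m\le20\|P\|$.
\end{lemma}

\begin{proof}
Let $\theta=2^{1/N}$. To each node $t$ with $|t|<N$ we attach a finite-dimensional subspace $E_t\subset X$, a space $A_t$ of the form $\ell_\infty^d$, and operators $\alpha_t:E_t\To A_t$ and $\beta_t:A_t\To X$, by induction on $|t|$. Let $E_t$ be spanned by the vectors $z_{I,t}$ with $I^-=|t|$ and, if $t$ has an immediate predecessor $s$, by $\beta_s(A_s)$. By (A) and a rescaling, we can choose $A_t,\alpha_t,\beta_t$ so that
$$\beta_t\alpha_tx=x\quad(x\in E_t),\qquad\|\alpha_t\|\le\theta^{-|t|}\le1,\qquad\|\beta_t\|\le\theta^{|t|+1}\le2.$$

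Fix a leaf $\tau$, and write $E_k,A_k,\alpha_k,\beta_k$ for the objects attached to $\tau|k$, and $z_J$ for $z_J(\tau)$. The spaces $E_k$ increase, so $z_J\in E_k$ whenever $J^-\le k$. The operators $R_k=\alpha_k\beta_{k-1}:A_{k-1}\To A_k$ satisfy
\begin{equation}\label{chain}
\|R_k\|\le1,\qquad\beta_kR_k=\beta_{k-1},\qquad R_k\alpha_{k-1}=\alpha_k|_{E_{k-1}}.
\end{equation}

For $y\in\R^m$ let $\psi_j(y)=y_j\re\prod_{l>j}(1+iy_l)$. This is a real polynomial with $\psi_j(-y)=-\psi_j(y)$. Applying it coordinatewise in $A_k$, define
$$b_{k,j}=\psi_j\big(\alpha_kz_{I_1(k)},\dots,\alpha_kz_{I_m(k)}\big)\in A_k,\qquad\Phi_{k,I_j(k)}(\tau)=\beta_kb_{k,j}.$$
Condition (i) of Lemma \ref{criterion} holds because $\alpha_k$ and $\beta_k$ depend only on $\tau|k$. At each coordinate of $A_k$, the argument $y$ of $\psi_j$ lies in the Euclidean unit ball, by the hypothesis on $(z_p)$. On that ball, \eqref{first} gives
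$$\Big|\sum_j\psi_j(y)\Big|=\Big|\im\prod_l(1+iy_l)\Big|\le\prod_l(1+y_l^2)^{1/2}\le\sqrt e.$$
Hence (ii) holds with $a=2\sqrt e$.

To check (iii), fix $I$ of generation $j$ and put $r=I^+$. By \eqref{chain},
\begin{equation}\label{v}
\Av_{k\in I}\Phi_{k,I}(\tau)-z_I=\beta_rv,\qquad\text{where}\quad v=\Av_{k\in I}R_r\cdots R_{k+1}b_{k,j}-\alpha_rz_I.
\end{equation}
Let $\Sigma_k\subset A_k^*$ consist of the coordinate functionals and their negatives. Its convex hull is the unit ball of $A_k^*$. We fix $\xi\in\Sigma_r$ and estimate $\xi(v)$.

Since $R_k^*$ maps $\Sigma_k$ into the convex hull of $\Sigma_{k-1}$, there is a finite Markov chain $\xi_r=\xi,\xi_{r-1},\dots,\xi_0$, with $\xi_k\in\Sigma_k$, such that
$$\E(\xi_{k-1}\mid\mathcal F_k)=R_k^*\xi_k,\qquad\text{where }\mathcal F_k=\sigma(\xi_k,\dots,\xi_r).$$
For $J^-\le k\le r$ put $\zeta_J(k)=\xi_k(\alpha_kz_J)$. By \eqref{chain} and the hypothesis on $(z_p)$,
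\begin{equation}\label{mart}
\E(\zeta_J(k)\mid\mathcal F_w)=\zeta_J(w)\quad(J^-\le k\le w\le r),\qquad\sum_{J:\,J^-\le k}\zeta_J(k)^2\le1.
\end{equation}
For $k\in I$ we have $\xi(\alpha_rz_I)=\E\zeta_I(k)$ and, because $\psi_j$ is odd,
$$\xi(R_r\cdots R_{k+1}b_{k,j})=\E\,\xi_k(b_{k,j})=\E\,\psi_j\big(\zeta_{I_1(k)}(k),\dots,\zeta_{I_m(k)}(k)\big).$$
It follows from \eqref{last} that $|\xi(v)|\le\sum_{l>j}|\Av_{k\in I}D_l(k)|$, where
$$D_l(k)=\E\Big[\zeta_I(k)\prod_{j<d<l}\big(1+i\zeta_{I_d(k)}(k)\big)\;\zeta_{I_l(k)}(k)\Big].$$

\noindent\textbf{Claim.} \emph{If $l>j$ and $H\subset I$ has generation $l-1$, then $|\Av_{k\in H}D_l(k)|\le2\sqrt{em/n}$.}
\smallskip

For $k\in H$ the intervals $I_j(k),\dots,I_{l-1}(k)$ do not depend on $k$. So, by \eqref{mart}, the vectors $\zeta(k)=(\zeta_{I_d(k)}(k))_{j\le d<l}$ form a martingale as $k$ decreases through $H$, with values in the Euclidean unit ball. We have
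$$D_l(k)=\E\big[\rho(\zeta(k))\,\zeta_{I_l(k)}(k)\big],\qquad\text{where }\rho(y)=y_j\prod_{j<d<l}(1+iy_d).$$
On the unit ball, $\rho$ and its first partial derivatives are bounded by $\sqrt e$. In particular $\rho$ is $\sqrt{em}$-Lipschitz there.

Split $H$ into $n$ blocks $W$, each the union of $n$ consecutive children of $H$, and put
$$\Delta_W=\E\|\zeta(\min W)\|_2^2-\E\|\zeta(\max W)\|_2^2.$$
The function $k\mapsto\E\|\zeta(k)\|_2^2$ is nonincreasing with values in $[0,1]$, so $\sum_W\Delta_W\le1$. Fix a block $W$ and let $w=\max W$. For $k\in W$, orthogonality of martingale increments gives $\E\|\zeta(k)-\zeta(w)\|_2^2\le\Delta_W$. Thus replacing $\rho(\zeta(k))$ by $\rho(\zeta(w))$ changes $D_l(k)$ by at most $\sqrt{em\Delta_W}$. After this replacement we condition on $\mathcal F_w$. By \eqref{mart},
$$\Big|\Av_{k\in W}\E\big[\rho(\zeta(w))\,\zeta_{I_l(k)}(k)\big]\Big|=\Big|\E\Big[\rho(\zeta(w))\,\frac1n\sum_{J}\zeta_J(w)\Big]\Big|\le\sqrt{\frac en},$$
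where $J$ runs over the $n$ children of $H$ contained in $W$. Since $\Av_W\sqrt{\Delta_W}\le n^{-1/2}$, averaging over the blocks proves the Claim.
\smallskip

The Claim gives $|\xi(v)|\le2m\sqrt{em/n}=2\sqrt e/m$ for every $\xi\in\Sigma_r$. By \eqref{v}, condition (iii) holds with $\delta=4\sqrt e/m$. Lemma \ref{criterion} now yields $\sqrt m\le12\sqrt e\,\|P\|\le20\|P\|$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Let $U:Q\To X$ and $P:X\To Q$ satisfy $PU=\id_Q$ and $\|U\|=1$. Put $z_p=Ux_p$. These vectors satisfy the estimates \eqref{upper}. We must show that $\sqrt m\le40\|P\|$.
\smallskip

\noindent\textbf{Case 1:} \emph{$X$ is a Lindenstrauss space.} This is Lemma \ref{lind}.
\smallskip

\noindent\textbf{Case 2:} \emph{$X$ is a $C^*$-algebra.} The map $b\mapsto\left(\begin{smallmatrix}0&b\\ b^*&0\end{smallmatrix}\right)$ is a real-linear isometry of $X$ onto a $1$-complemented subspace of the self-adjoint part of $M_2(X)$. So Lemma \ref{cstar} applies.
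\smallskip

\noindent\textbf{Case 3:} \emph{$X$ is a Banach lattice.} We reduce to AM-spaces, as is done in \cite{hmst} for $\mathcal L_\infty$-spaces isomorphic to lattices. For finite $F\subset\Lambda$ let $u_F=(\sum_{p\in F}|z_p|^2)^{1/2}$. With $h_p$ as in Lemma \ref{vectors}, we have $z_p=Uq(m^{-1/2}(g_p-h_p))$. The algebra $B$ is a closed sublattice of $\ell_\infty(K)$, so (B) applied to $Uq$ gives $\|u_F\|\le2$. The increasing net $(u_F)$ therefore has a weak$^*$ limit $u\in X^{**}$, with $\|u\|\le2$ and $u\ge u_F$ for all $F$.

The principal ideal generated by $u$ in $X^{**}$ is an AM-space under the norm $\|x\|_u=\inf\{c>0:|x|\le cu\}$, and $\|x\|\le2\|x\|_u$. Its intersection $X_0$ with $X$ is thus a closed sublattice of that AM-space, hence a Lindenstrauss space. Since $|\sum c_pz_p|\le(\sum c_p^2)^{1/2}u$, the family $(z_p)$ satisfies the hypothesis of Lemma \ref{lind} in $X_0$. The restriction of $P$ to $(X_0,\|\cdot\|_u)$ has norm at most $2\|P\|$, and so $\sqrt m\le40\|P\|$.
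\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (C), we may assume that $Y$ contains a complemented copy of $C(\omega^\omega)$. The tree $K_m$ is homeomorphic to a clopen subset of $[0,\omega^\omega]$. So there are operators $\varphi:C(K_m)\To Y$ and $\chi:Y\To C(K_m)$ with $\chi\varphi=\id$, whose norms are bounded independently of $m$. Put $Q_m=\ell_\infty(K_m)/C(K_m)$. Since $G$ and $\ell_\infty(K_m)$ are injective, we can complete the commutative diagram
$$\xymatrix{
0\ar[r]&C(K_m)\ar[d]_\varphi\ar[r]&\ell_\infty(K_m)\ar[d]^{\widetilde\varphi}\ar[r]^-q&Q_m\ar[d]^{\overline\varphi}\ar[r]&0\\
0\ar[r]&Y\ar[d]_\chi\ar[r]&G\ar[d]^{\widetilde\chi}\ar[r]&G/Y\ar[d]^{\overline\chi}\ar[r]&0\\
0\ar[r]&C(K_m)\ar[r]&\ell_\infty(K_m)\ar[r]^-q&Q_m\ar[r]&0}$$
with all norms bounded independently of $m$. The operator $\id-\widetilde\chi\widetilde\varphi$ vanishes on $C(K_m)$. Hence it equals $Dq$ for an operator $D:Q_m\To\ell_\infty(K_m)$ of the same norm, and
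$$\id_{Q_m}=\overline\chi\,\overline\varphi+qD.$$
Thus the identities of the spaces $Q_m$ factor uniformly through $(G/Y)\oplus_\infty\ell_\infty$. If $\lambda(G/Y)$ were finite, the sequence $\lambda(Q_m)$ would be bounded, contrary to Proposition \ref{finite}.
\end{proof}

This decides the problem for every separable space of continuous functions.

\begin{cor}\label{metric}
Let $S$ be an infinite compact metric space, and embed $C(S)$ isomorphically in $\ell_\infty$. The following are equivalent:
\begin{enumerate}
\item $S^{(\omega)}=\emptyset$.
\item $C(S)$ is isomorphic to $c_0$.
\item $\ell_\infty/C(S)$ is isomorphic to a $C(K)$-space.
\item $\ell_\infty/C(S)$ is isomorphic to a complemented subspace of a Lindenstrauss space, of a Banach lattice or of a $C^*$-algebra.
\end{enumerate}
\end{cor}

\begin{proof}
That (1) implies (2) is due to Bessaga and Pe\l czy\'nski \cite{bp}. Under (2), the quotient is isomorphic to $\ell_\infty/c_0$ by (D), which gives (3), and (3) implies (4). Suppose that (1) fails. If $S$ is uncountable, $C(S)$ contains every separable Banach space. If $S$ is countable, it is homeomorphic to $[0,\alpha]$ for some $\alpha\ge\omega^\omega$. In both cases $C(S)$ contains $C(\omega^\omega)$, and (4) fails by Theorem \ref{main}.
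\end{proof}

\section{Separable quotients and twisted sums}

The quotient of a $C(K)$-space by a closed ideal is again a $C(K)$-space. For subalgebras the situation is quite different, already for countable compacta. Given a continuous surjection $\pi:M\To S$ between compact spaces, let $\pi^\circ:C(S)\To C(M)$ be the isometric embedding $f\mapsto f\circ\pi$.

\begin{theorem}\label{separable}
There is a continuous surjection $\pi:[0,\omega^\omega]\To[0,\omega^\omega]$ with finite fibres such that, in the exact sequence
$$\xymatrix{0\ar[r]&C(\omega^\omega)\ar[r]^{\pi^\circ}&C(\omega^\omega)\ar[r]&Z\ar[r]&0,}$$
the space $Z$ is not isomorphic to a complemented subspace of a Lindenstrauss space, of a Banach lattice or of a $C^*$-algebra. The dual of $Z$ is isomorphic to $\ell_1$.
\end{theorem}

\begin{proof}
Let $B_m$ be the closed subalgebra of $\ell_\infty(K_m)$ generated by $C(K_m)$ and the functions $g_p$. Write $B_m=C(M_m)$, where $M_m$ is its space of characters. Restriction to $C(K_m)$ is a continuous surjection $\pi_m:M_m\To K_m$.

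Let $\chi$ be a character with $\pi_m(\chi)=t$. If $p$ is not active at $t$, then $g_p1_V=g_p(t)1_V$ for some clopen $V\ni t$, so $\chi(g_p)=g_p(t)$. For the at most $m$ remaining pairs, $\chi(g_p)\in\{-1,0,1\}$ because $g_p^3=g_p$. Hence the fibres of $\pi_m$ have at most $3^m$ points, and $M_m$ is countable.

We have $\pi_m(M_m^{(k)})=K_m^{(k)}$ for all $k$. The inclusion $\supset$ holds for every continuous surjection between compacta. The inclusion $\subset$ follows by induction, since $\pi_m$ maps infinite sets onto infinite sets. So $M_m$ and $K_m$ have the same finite height, which tends to infinity with $m$. Let $M$ and $S$ be the one-point compactifications of the disjoint unions of the $M_m$ and of the $K_m$, respectively. By (E), both are homeomorphic to $[0,\omega^\omega]$. The maps $\pi_m$ define a continuous surjection $\pi:M\To S$ with finite fibres.

Put $Z=C(M)/\pi^\circ C(S)$. Extension by zero and restriction to $M_m$ induce contractions $B_m/C(K_m)\To Z\To B_m/C(K_m)$ whose composition is the identity. By Proposition \ref{finite}, $\lambda(Z)=\infty$.

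Finally, $Z^*$ consists of the elements of $\ell_1(M)$ whose sum over each fibre is zero. Deleting one coordinate in each fibre is an isomorphism from $Z^*$ onto $\ell_1$.
\end{proof}

Adding $C[0,1]$ as a direct summand to the first two terms and using Milutin's theorem, we also obtain an exact sequence $0\to C[0,1]\to C[0,1]\to Z\to0$.

Lemma \ref{lind} uses only an upper $\ell_2$-estimate. For this reason the obstruction is already carried by a single twisted sum with Hilbert space.

\begin{proposition}\label{twisted}
There is an exact sequence $0\to C(\omega^\omega)\to E\to\ell_2\to0$ which fits in no commutative diagram with exact rows
$$\xymatrix{
0\ar[r]&C(\omega^\omega)\ar[r]\ar@{=}[d]&E'\ar[r]&X\ar[r]&0\\
0\ar[r]&C(\omega^\omega)\ar[r]&E\ar[u]\ar[r]&\ell_2\ar[r]\ar[u]_U&0}$$
in which $X$ is a Lindenstrauss space.
\end{proposition}

\begin{proof}
Let $S$ be as in the previous proof, and let $q:\ell_\infty(S)\To\ell_\infty(S)/C(S)$ be the quotient map. Index the unit vector basis of $\ell_2$ by the disjoint union of the sets $\Lambda_m$. Let $T$ send the vector with index $p\in\Lambda_m$ to $m^{-1/2}qg_p$, where $g_p$ is extended by zero outside $K_m$. The sets $K_m$ are disjoint and clopen, so \eqref{upper} shows that $T:\ell_2\To\ell_\infty(S)/C(S)$ is a contraction.

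The operator $T$ does not factor through a Lindenstrauss space. Indeed, if $T=PU$ were such a factorization, with $\|U\|=1$, we could compose $P$ with the map onto $Q_m$ induced by restriction to $K_m$. Lemma \ref{lind} would then give $\sqrt m\le20\|P\|$ for all $m$.

Take as lower row the pullback sequence produced by $T$, as in Section \ref{sec:exact}. In a diagram as in the statement, the upper row is produced by some $P:X\To\ell_\infty(S)/C(S)$, and then the lower row is also produced by $PU$. Hence $T=PU+qV$ for an operator $V:\ell_2\To\ell_\infty(S)$. So $T$ factors through the Lindenstrauss space $X\oplus_\infty\ell_\infty(S)$, a contradiction.
\end{proof}

\section{Final remarks and open questions}

\subsection{Complex scalars}
As a real space, the complex quotient $\ell_\infty/C[0,1]$ is isomorphic to the square of the real one. Therefore it is not isomorphic to a complemented subspace of a complex $C(K)$-space, of a complex Banach lattice or of a $C^*$-algebra.

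\subsection{Compacta of finite height}
By Corollary \ref{metric}, the number
$$\lambda_N=\lambda\big(\ell_\infty([0,\omega^N])/C(\omega^N)\big)$$
is finite for every $N\geq1$. The sequence $(\lambda_N)$ is nondecreasing, since $[0,\omega^N]$ is clopen in $[0,\omega^{N+1}]$. Applying Proposition \ref{finite} with the largest $m$ such that $m^{10m}\le N$, we get
$$\lambda_N\ge c\,\sqrt{\frac{\log N}{\log\log N}}$$
for large $N$ and an absolute constant $c>0$. We have not tried to optimize the parameters, and we do not know the true order of growth.

\subsection{Other subspaces}
Our argument needs the spaces $C(\omega^N)$ to sit uniformly in the subspace that is factored out. It therefore leaves the following question open.

\begin{prob*}
Let $Y$ be a separable infinite-dimensional $\mathcal L_\infty$-space such that $\ell_\infty/Y$ is isomorphic to a $C(K)$-space. Must $Y$ be isomorphic to $c_0$?
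\end{prob*}

\end{document}
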